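\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hm}{hom}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pam}{par}
\DeclareMathOperator{\ser}{ser}
\DeclareMathOperator{\prim}{prim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\Bbbk}
\newcommand{\bb}{\mathbf b}
\newcommand{\rr}{\mathbf r}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
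\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Semi-continuity for indecomposable complexes]{Semi-continuity for indecomposable complexes\\ and their one-parameter series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a flat family of finite dimensional algebras over a noetherian scheme, the number of parameters of perfect complexes with at most $s$ non-trivial indecomposable summands is shown to be upper semi-continuous for every $s$. For large $s$ this is a theorem of Drozd; the case $s=1$ concerns indecomposable complexes. We also prove that at a derived tame fibre the \emph{number} of one-parameter series of bounded size is upper semi-continuous. Consequently, domestic type and polynomial growth pass from an algebra to its deformations, both for derived categories and for module categories.
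\end{abstract}
\maketitle

Much of what is known about representation type in families of algebras comes from counting dimensions. Gabriel \cite{ga} proved that finite type is an open condition, and Geiss \cite{ge} that a deformation of a tame algebra is tame (see also \cite{cb3,dg}). Drozd carried the method over to derived categories. His theorem \cite[Theorem 3.1]{d1} says that the number of parameters $\pam(\bb,A)$ of minimal complexes of free modules of given ranks $\bb$ is upper semi-continuous in flat families over a variety. Together with the dichotomy of Bekkert and Drozd \cite{bd,d2}, it shows that a deformation of a derived tame algebra is derived tame. The number $\pam(\bb,A)$ has two limitations. It takes all direct sums into account, so it does not say how many parameters an indecomposable complex can have. And it is only a dimension, so it does not count one-parameter families, whose number distinguishes domestic algebras and algebras of polynomial growth among the tame ones.

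Here we remove both limitations. Theorem \ref{main1} gives semi-continuity, over any noetherian base, for a sequence of numbers $\pam_1\le\pam_2\le\dots$, which starts with the number of parameters of indecomposable complexes and stabilizes at Drozd's number. Theorem \ref{main2} gives semi-continuity for the number of one-parameter series. Its consequences for domestic type and polynomial growth are, as far as we know, new even for modules. Both proofs rest on one fact: at the generic point of a component of a flat limit, every direct decomposition lifts (Proposition \ref{lift}). The device of changing a lattice so as to produce a non-split extension is due to Thompson \cite{th} and Ribet \cite{ri}. For Theorem \ref{main2} we also use the reduction to minimal boxes \cite{d0,cb1,bd,d2} and Crawley-Boevey's argument for almost split sequences in homogeneous tubes \cite{cb1}. We do not settle Drozd's conjecture that derived tameness is an open condition; see Remark \ref{last}.

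\section{Systems of complexes}

Let $A$ be a finite dimensional algebra over an algebraically closed field $\kk$. By a \emph{complex} we mean a bounded minimal complex $P=(F,d)$. Thus $F=\bigoplus_iF_i$ is a finitely generated graded projective right $A$-module, and $d=(d_i:F_i\to F_{i-1})$ satisfies $d^2=0$ and $\im d\subseteq F\rad A$. Morphisms are chain maps, \emph{not} taken modulo homotopy. For minimal complexes, isomorphism and indecomposability are the same as in the derived category. We write $\hm(P,Q)=\dim\Hom(P,Q)$ and $\en P=\hm(P,P)$. A complex is \emph{trivial} if $d=0$. The \emph{size} of $P$ is the sequence $\rk P=(\dim\im d_i)_i$. All sequences of integers below are non-negative, have finite support, and are compared termwise.

Let $W(F)$ and $E(F)$ be the spaces of endomorphisms of $F$ of degrees $-1$ and $0$. The complexes on $F$ form a closed subset $C(F)\subseteq W(F)$. The connected group $G(F)=E(F)^\times$ acts on it by conjugation. The orbit of $P$ is its isomorphism class and has dimension $\dim E(F)-\en P$. Since $\Hom(P,Q)$ is the kernel of $f\mapsto d_Qf-fd_P$, the function $\hm$ is upper semi-continuous.

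A \emph{system} is an irreducible closed $G(F)$-stable subset $Z\subseteq C(F)$; we identify systems along isomorphisms of the modules $F$. A property holds for the \emph{general member} of $Z$ if it holds on a dense open subset. We denote by $\en Z$, $\rk Z$ and $\hm(Z,Z')$ the general values of these functions on $Z$ and on $Z\times Z'$. The \emph{number of parameters} of $Z$ is
\[
 p(Z)=\dim Z-\dim E(F)+\en Z .
\]
The system $Z\oplus Z'$ is the closure of the set of complexes isomorphic to $P\oplus P'$ with $P\in Z$, $P'\in Z'$. A trivial complex is regarded as a one-point system.

\begin{prop}\label{add}
If $Z=Z_1\oplus\dots\oplus Z_q$, then
\[
 p(Z)=\sum_jp(Z_j),\qquad \en Z=\sum_j\en Z_j+\sum_{i\ne j}\hm(Z_i,Z_j).
\]
\end{prop}
\begin{proof}
Let $Z_j\subseteq C(F^j)$, $F=\bigoplus_j F^j$, and let $U_j\subseteq Z_j$ be the open set where $\en$ is minimal. The map $G(F)\times\prod_jU_j\to Z$, $(g,(P_j))\mapsto g\cdot\bigoplus_j P_j$, is dominant, which gives the second formula. By the Krull--Schmidt theorem, the tuples $(P_j)$ with a given sum $P$, up to isomorphism, form finitely many products of orbits. Hence the general fibre has dimension $\en Z+\sum_j(\dim E(F^j)-\en Z_j)$. This gives the first formula.
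\end{proof}

For a sequence $\bb=(b_i)$ let $\bb A$ be the graded free module with terms $A^{b_i}$. Let $C_s(\bb,A)\subseteq C(\bb A)$ consist of the complexes having at most $s$ non-trivial terms in a decomposition into indecomposables. A complex lies outside this set if and only if it has $s+1$ orthogonal idempotent endomorphisms $\varepsilon$ with $d\varepsilon\neq0$. So $C_s(\bb,A)$ is constructible, and its formation commutes with extensions of algebraically closed fields. Let $C_{s,e}(\bb,A)$ be its subset defined by $\en P=e$, and set
\begin{equation}\label{pars}
 \pam_s(\bb,A)=\max_e\bigl\{\dim C_{s,e}(\bb,A)-\dim E(\bb A)+e\bigr\}.
\end{equation}
This is the largest $p(Z)$ among the systems whose general member lies in $C_s(\bb,A)$. If $s\ge\dim\bb A$, there is no restriction on the summands, and we get the number $\pam(\bb,A)$ of \cite{d1}. (Drozd projectivizes $C(\bb A)$, which lowers the dimensions of non-zero stable subsets and orbits alike by one.)

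We call a system $Z\subseteq C(F)$ \emph{indecomposable} if its general member is indecomposable and non-trivial. It is \emph{bounded by} $\bb$ if $F$ is a direct summand of $\bb A$, that is, if each $F_i$ has $b_i$ generators.

\begin{prop}\label{pad}
For an indecomposable system $Z\subseteq C(F)$ bounded by $\bb$, let $S$ be the trivial complex on a complement of $F$ in $\bb A$. Then $Z\mapsto Z\oplus S$ is a bijection onto the set of systems in $C(\bb A)$ whose general member has exactly one non-trivial indecomposable summand. It preserves $p(Z)$, $\rk Z$ and $\en Z-\hm(Z,Z)$.
\end{prop}
\begin{proof}
Let $Y$ be a system of the second kind. There are finitely many $F$ up to isomorphism. So for one of them the complexes isomorphic to $P\oplus S$, with $P$ in the constructible set of non-trivial indecomposable $P\in C(F)$ such that $P\oplus S\in Y$, are dense in $Y$. Then $Y=Z\oplus S$ for some component $Z$ of the closure of this set. By the Krull--Schmidt theorem, $Z$ is recovered from $Z\oplus S$ as the closure of the set of non-trivial summands of its general members. The last claim follows from Proposition \ref{add} and the additivity of $\hm$.
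\end{proof}

Thus $\pam_1(\bb,A)$ is the largest number of parameters of indecomposable complexes whose $i$-th terms have $b_i$ generators.

\begin{prop}\label{size}
An indecomposable system of size at most $\rr=(r_i)$ is bounded by the sequence $b_i=r_i+r_{i+1}\dim A$.
\end{prop}
\begin{proof}
Let $(F,d)$ be a general member. Write $F_i=\bigoplus_aV_a\otimes e_aA$, where the $e_aA$ are the pairwise non-isomorphic indecomposable projectives. The subspace $V_a'=\{v\mid d(v\otimes e_a)=0\}$ has codimension at most $r_i$. The projection of $\im d_{i+1}$ to $V_a\otimes e_aA$ lies in $V''_a\otimes e_aA$ for a subspace $V''_a$ of dimension at most $r_{i+1}\dim A$. If $\dim V_a>b_i$, choose $v\in V_a'\setminus V_a''$ and a linear form that vanishes on $V''_a$ and equals $1$ at $v$. They split off the trivial complex $v\otimes e_aA$, which is impossible.
\end{proof}

\section{Limits of systems}\label{s2}

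In this section $R$ is a complete discrete valuation ring with uniformizer $\pi$ and algebraically closed residue field $\kk$. Let $K$ be its field of fractions and $\Omega$ an algebraic closure of $K$. Let $\Lambda$ be an $R$-algebra, free of finite rank $l$ as a module, and set
\[
 A=\Lambda\otimes_R\Omega,\qquad \bar A=\Lambda/\pi\Lambda .
\]
A bar always denotes reduction. Projective $\bar A$-modules lift to $\Lambda$, uniquely up to isomorphism. We may replace $R$ by its integral closure in a finite extension of $K$. We do so without comment, in order that all projective $A$-modules and the finitely many systems under discussion be defined over $K$.

For a graded projective $\Lambda$-module $F$, regard $W(F)$ as an affine space over $R$. There is a closed subscheme $\cC(F)\subseteq W(F)$ whose geometric fibres are, as sets, $C(F_\Omega)$ and $C(\bar F)$. Indeed, for free $F$ minimality means that the left ideal generated by the entries of $d$ has zero $l$-th power, which is a system of polynomial equations. In general, extend $d$ by zero to a free module.

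Let $Z\subseteq C(F_\Omega)$ be a system, and let $\cZ$ be the closure in $W(F)$ of the corresponding $K$-variety. It is integral and flat over $R$. Its special fibre $\bar Z\subseteq C(\bar F)$, viewed as a set, is the \emph{limit} of $Z$. It does not change when $R$ is enlarged as above. Since $d$ is conjugate to its non-zero multiples, $0\in Z$, so the limit is not empty.

\begin{prop}\label{lim}
Let $D$ and $D'$ be irreducible components of $\bar Z$ and $\bar Z'$. Then $D$ is a system over $\bar A$, the system $D\oplus D'$ is contained in the limit of $Z\oplus Z'$, and
\begin{gather*}
 \dim D=\dim Z,\qquad \rk D\le\rk Z,\qquad \hm(D,D')\ge\hm(Z,Z'),\\
 p(D)-p(Z)=\en D-\en Z\ge0 .
\end{gather*}
\end{prop}
\begin{proof}
The special fibre of an irreducible scheme of finite type that maps onto $\Spec R$ is equidimensional, of the same dimension as the generic fibre \cite[Tag 0B2J]{st}. This gives the two equalities. A flat $R$-scheme has dense generic fibre, so a closed condition valid on that fibre is valid everywhere. Applied to $G(F)\times_R\cZ$, this shows that $\bar Z$ is stable. So are its components, as the group is connected. Applied to $\cZ$ and $\cZ\times_R\cZ'$, it gives the remaining claims.
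\end{proof}

Every specialization in a noetherian scheme is the image of the spectrum of a complete discrete valuation ring with algebraically closed residue field \cite[II.7.1.7 and $0_{\mathrm{III}}$.10.3.1]{ega}. So, given a component $D$ of $\bar Z$, there is such a ring $R'\supseteq R$ and a point $L\in\cZ(R')$ that sends the generic point to the generic point of $\cZ$ and the closed point to the generic point of $D$. We view $L$ as a complex on $F\otimes_RR'$ and call it a \emph{generic lattice} for $D$.

\begin{prop}\label{lift}
A generic lattice is a direct sum $L=L_1\oplus\dots\oplus L_q$ of complexes of projective $\Lambda\otimes_R R'$-modules whose reductions $\bar L_j$ are indecomposable.
\end{prop}
\begin{proof}
In this proof $\pi$ is a uniformizer of $R'$. We first show that every idempotent $\varepsilon\in\End\bar L$ is the reduction of an endomorphism of $L$. Lift $\varepsilon$ to an idempotent of $E(F)\otimes_R R'$. In the resulting block form,
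\[
 L=\mat{d'}{u}{v}{d''},\qquad \bar L=P'\oplus P'',
\]
with $u\equiv v\equiv0\pmod{\pi^c}$ for some $c\ge1$. The matrix
\[
 M=\mat{d'}{\pi^{-c}u}{\pi^cv}{d''}
\]
has coefficients in $R'$ and is conjugate to $L$ over the field of fractions. Hence $M\in\cZ(R')$. Its reduction is an extension $0\to P'\to\bar M\to P''\to0$.

A component of $\bar Z$ that contains $\bar M$ is closed and stable, so it also contains $P'\oplus P''$, which is a limit of conjugates of $\bar M$. As $P'\oplus P''$ lies over the generic point of $D$, this component is $D$. Therefore $\en\bar M\ge\en D=\en(P'\oplus P'')$. On the other hand, left exactness of $\Hom$ gives
\[
 \en\bar M\le\hm(\bar M,P')+\hm(\bar M,P'')\le\en(P'\oplus P''),
\]
and equality forces $\Hom(\bar M,P')\to\Hom(P',P')$ to be surjective. So the extension splits. This means that $\pi^{-c}u\equiv d'g-gd''\pmod\pi$ for some map $g$ of degree $0$.

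Conjugation of $L$ by $\smat1{\pi^cg}01$ does not change $v$, and it replaces $u$ by
\[
 u+\pi^c(gd''-d'g)-\pi^{2c}gvg\equiv0\pmod{\pi^{c+1}}.
\]
The result is again a point of $\cZ(R')$ with reduction $\bar L$, and this is all we have used about $L$. Exchanging the roles of the blocks, we also make $v\equiv0\pmod{\pi^{c+1}}$ without changing $u$. Now iterate. The product of the conjugating matrices converges to a matrix $\gamma\equiv1\pmod\pi$ such that $\gamma L\gamma^{-1}$ is block diagonal. Hence $\varepsilon$ lifts.

Decompose $L$ into indecomposables $L_j$. Each $\End L_j$ is a finite algebra over the complete ring $R'$ without non-trivial idempotents, so it is local. An idempotent of $\End\bar L_j$, extended by zero, lifts to $\End L$. Taking the $(j,j)$ block, we lift it to $\End L_j$. The image of a local ring has no non-trivial idempotents, so $\bar L_j$ is indecomposable.
\end{proof}

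\begin{corol}\label{summ}
If the general member of $Z$ has at most $s$ non-trivial indecomposable summands, then so has the general member of every component of $\bar Z$.
\end{corol}
\begin{proof}
The condition is constructible, so it can be tested at geometric generic points. If $\bar L_j$ is non-trivial, then $L_j$ has non-zero differential. It therefore contributes at least one non-trivial indecomposable summand to the geometric generic fibre of $L$.
\end{proof}

\section{Families of algebras}

Let $X$ be a noetherian scheme. A \emph{family of algebras} over $X$ is a sheaf $\cA$ of $\mathcal O_X$-algebras which is locally free of finite rank. We write $\cA(x)$ for its fibre over an algebraic closure of the residue field of $x$. The characteristic may vary with $x$.

\begin{theorem}\label{main1}
Let $\cA$ be a family of algebras over $X$. For all $\bb$, $s$ and $j$, the set
\[
 \{x\in X\mid\pam_s(\bb,\cA(x))\ge j\}
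\]
is closed. In particular, the number of parameters of indecomposable complexes bounded by $\bb$ is upper semi-continuous.
\end{theorem}
\begin{proof}
We may assume that $X$ is affine and $\cA$ is free. The equations of Section \ref{s2} define a scheme of finite type over $X$ with geometric fibres $C(\bb\cA(x))$. By Chevalley's theorem and the description through idempotents, it has constructible subsets with geometric fibres $C_{s,e}(\bb,\cA(x))$. The dimension of the fibres of a constructible set is a constructible function \cite[IV.9.5.5]{ega}. By \eqref{pars}, the set in question is constructible, and it remains to see that it is stable under specialization.

The numbers \eqref{pars} are not changed by extensions of algebraically closed fields. After realizing a specialization by a valuation ring as in Section \ref{s2}, we have to prove that $\pam_s(\bb,A)\le\pam_s(\bb,\bar A)$. Choose a system $Z$ with general member in $C_s(\bb,A)$ and $p(Z)=\pam_s(\bb,A)$. Let $D$ be a component of its limit. The general member of $D$ lies in $C_s(\bb,\bar A)$ by Corollary \ref{summ}, and $p(D)\ge p(Z)$ by Proposition \ref{lim}.
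\end{proof}

Taking $s$ large and $X$ a variety, we recover \cite[Theorem 3.1]{d1}.

\section{One-parameter series}

Fix a finite interval $I\subset\mathbb Z$. A complex or a system is \emph{in degrees $I$} if $F_i=0$ for $i\notin I$. We consider sizes $\rr$ such that $r_i=0$ unless $i,i-1\in I$. By Proposition \ref{size}, indecomposable systems of size at most $\rr$ are then in degrees $I$.

\begin{defin}
\begin{enumerate}
\item The algebra $A$ is \emph{tame in degrees $I$} if $p(Z)\le1$ for all indecomposable systems in degrees $I$. Equivalently, $\pam_1(\bb,A)\le1$ for all $\bb$ supported in $I$.
\item A \emph{series} is an indecomposable system $Z$ with $p(Z)=1$. It is \emph{primitive} if $\en Z=\hm(Z,Z)+1$.
\item $\ser(\rr,A)$ is the number of series of size at most $\rr$, and $\prim(\rr,A)$ is the number of primitive ones among them.
\end{enumerate}
\end{defin}

By the dichotomy of \cite{bd,d2}, an algebra is derived tame if and only if it is tame in degrees $I$ for every $I$. We need the following more precise form of that result.

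\begin{theorem}[Bekkert--Drozd]\label{box}
Let $A$ be tame in degrees $I$, and let $N$ be an integer. There are
\begin{itemize}
\item a finite product $\Gamma=\prod_i\Gamma_i$, where each $\Gamma_i$ is $\kk$ or of the form $\kk[t,f(t)^{-1}]$,
\item families $\cP_i=(\Gamma_i\otimes F^i,d^i)$ of minimal complexes in degrees $I$, based on $\Gamma_i$,
\item integers $h_{ij}\ge0$,
\end{itemize}
such that the functor $\cP(V)=\bigoplus_iV_i\otimes_{\Gamma_i}\cP_i$ on finite dimensional $\Gamma$-modules $V=\bigoplus_iV_i$ has the following properties.
\begin{enumerate}
\item Every complex in degrees $I$ of dimension at most $N$ is isomorphic to some $\cP(V)$.
\item $\cP$ preserves indecomposability, and $\cP(V)\simeq\cP(V')$ implies $V\simeq V'$.
\item $\hm(\cP(V),\cP(V'))=\dim\Hom_\Gamma(V,V')+\sum_{i,j}h_{ij}\dim V_i\dim V'_j$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 3.1a]{d2} with the remark following it (see also \cite[Section 3]{bd}, and \cite{d0,cb1} for complexes with two terms). It is applied to the box of complexes in degrees $I$, which is not wild because a strict family over $\kk[x,y]$ would give an indecomposable system with two parameters. The reduction there ends with a semi-free box whose solid arrows are loops with zero differential, at most one at each vertex, and with a full and faithful functor from its representations to complexes. A morphism of representations of such a box is a $\Gamma$-homomorphism together with an arbitrary linear map for each dashed arrow. This is (3), with $h_{ij}$ the number of dashed arrows from $i$ to $j$.

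For $\Gamma_i\ne\kk$ and $n\ge1$, let $Z_{i,n}$ be the closure of the union of the orbits of the complexes $\cP(\Gamma_i/(t-\lambda)^n)$, as $\lambda$ varies. By (2), the $Z_{i,n}$ are pairwise distinct series. By (1), every series in degrees $I$ whose members have dimension at most $N$ is one of them. By (3),
\begin{equation}\label{depth}
 \en Z_{i,n}-\hm(Z_{i,n},Z_{i,n})=n .
\end{equation}
So the primitive series are those with $n=1$. Since $\rk Z_{i,n}=n\rk Z_{i,1}$, taking $N$ large we obtain
\begin{equation}\label{serprim}
 \ser(\rr,A)=\sum_{n\ge1}\prim(\lfloor\rr/n\rfloor,A).
\end{equation}

\begin{prop}\label{tang}
Let $A$ be tame in degrees $I$, let $D\subseteq C(F)$ be a primitive series in these degrees, and put $h=\hm(D,D)$. The general member $B=(F,d)$ of $D$ has the following property. If $\xi\in W(F)$ is such that $B_\xi=\smat d\xi0d$ is a complex and $\hm(B_\xi,B)>2h$, then $\xi$ is tangent to $D$ at $B$.
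\end{prop}
\begin{proof}
Apply Theorem \ref{box} with $N=2\dim F$. Then $D=Z_{i,1}$ for some $i$, and we may assume that $B=\cP(\Gamma_i/(t-\lambda))$. The algebra $\End B$ is local of dimension $h+1$. Let $\delta$ be the derivative of $d^i$ with respect to $t$ at $\lambda$, so that $B_\delta=\cP(\Gamma_i/(t-\lambda)^2)$. Write $\equiv$ for congruence modulo the space $\{du-ud\mid u\in E(F)\}$. This space is tangent to the orbit of $B$, and $\delta$ is tangent to a curve in $D$. So it is enough to prove that $\xi$ is congruent to a multiple of $\delta$. We may assume $\xi\not\equiv0$. Note that $\delta\not\equiv0$, since $B_\delta$ is indecomposable.

A morphism $B_\xi\to B$ is a row $(f,u)$ with $f\in\End B$ and $f\xi=du-ud$. Hence
\[
 \hm(B_\xi,B)=h+1+\dim\{f\in\End B\mid f\xi\equiv0\}.
\]
The set on the right is a proper left ideal. By hypothesis its dimension is at least $h$, so it is the radical of $\End B$.

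Let $M$ be an indecomposable summand of $B_\xi$, and consider the exact sequence
\[
 0\to\Hom(M,B)\to\Hom(M,B_\delta)\to\Hom(M,B).
\]
The cokernel of the last map has dimension $2\hm(M,B)-\hm(M,B_\delta)$. By Theorem \ref{box}, this equals $1$ if $M\simeq B$ and $0$ otherwise. For $M=B$ the image is a right ideal of codimension one, hence the radical. So every non-isomorphism $M\to B$ factors through the projection $B_\delta\to B$. The projection $B_\xi\to B$ does not split, so it factors in this way too. A factorization is a chain map $\smat fu01:B_\xi\to B_\delta$, and it gives $f\in\End B$ with $f\xi\equiv\delta$. Write $f=c+f'$, with $c\in\kk$ and $f'$ in the radical. Then $\delta\equiv c\xi$, and $c\ne0$ because $\delta\not\equiv0$.
\end{proof}

Different series could, a priori, have the same limit. We avoid this by passing to the limit in the direct sum of all of them at once, which keeps the dimensions of the spaces of morphisms between them from jumping.

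\begin{prop}\label{inj}
In the situation of Section \ref{s2}, let $\bar A$ be tame in degrees $I$, and let $Z_1,\dots,Z_m$ be distinct primitive series of $A$ in degrees $I$. Then there are \emph{distinct} primitive series $D_1,\dots,D_m$ of $\bar A$ and trivial complexes $S_j$ such that $D_j$ is a component of the limit of $Z_j\oplus S_j$. In particular, $\rk D_j\le\rk Z_j$.
\end{prop}
\begin{proof}
\emph{Step 1: construction.} Choose a trivial complex $S$ in degrees $I$ such that $Z=Z_1\oplus\dots\oplus Z_m\oplus S$ is a system on a free module. Let $D$ be a component of $\bar Z$, and let $L=L_1\oplus\dots\oplus L_q$ be a generic lattice for $D$, decomposed as in Proposition \ref{lift}. Projective modules are determined by their reductions, and $\kk$ is algebraically closed. So the module underlying $L_j$ has the form $F^j\otimes_RR'$ for a graded projective $\Lambda$-module $F^j$.

The geometric generic fibre of $L$ is the sum of $S$ and of one indecomposable member of each $Z_i$. By the Krull--Schmidt theorem, the generic fibre of $L_j$ is a point of a system
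\[
 Y_j=\bigoplus_{i\in J_j}Z_i\oplus S_j\subseteq C(F^j_\Omega),
\]
where $\{1,\dots,m\}$ is the disjoint union of the (possibly empty) sets $J_j$ and $S=\bigoplus_j S_j$. Thus $Z=\bigoplus_jY_j$, and $\bar L_j$ lies in some component $D_j$ of $\bar Y_j$. The system $\bigoplus_jD_j$ is contained in $\bar Z$ and contains the generic point of $D$. Hence
\[
 D=D_1\oplus\dots\oplus D_q .
\]
The general member of $D$ has exactly $q$ indecomposable summands, as $\bar L$ does. So the general member of each $D_j$ is indecomposable, and tameness together with Propositions \ref{add} and \ref{lim} gives
\[
 |J_j|=p(Y_j)\le p(D_j)\le1 .
\]
If $J_j$ is empty, then $Y_j$ and $D_j$ are trivial complexes. Thus $p(D_j)=p(Y_j)$ for all $j$, and consequently $p(D)=p(Z)$. By Proposition \ref{lim}, $\en D_j=\en Y_j$ and $\en D=\en Z$. Expand the last equality by Proposition \ref{add}. Since $\hm(D_i,D_j)\ge\hm(Y_i,Y_j)$, we get
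\begin{equation}\label{flat}
 \en D_j=\en Y_j,\qquad \hm(D_i,D_j)=\hm(Y_i,Y_j)\quad(i\ne j).
\end{equation}
Renumber so that $Y_j=Z_j\oplus S_j$ for $j\le m$. For these $j$, the system $D_j$ is a series, and
\[
 \en D_j-\hm(D_j,D_j)\le\en Y_j-\hm(Y_j,Y_j)=1 .
\]
By \eqref{depth}, $D_j$ is primitive.

\emph{Step 2: the series $D_1,\dots,D_m$ are distinct.} Suppose that $D_1=D_2=\Delta$. Then $\bar F^1\simeq\bar F^2$, so we may identify $F^1$ and $F^2$ with one module $F$. Put $n=\dim\Delta$ and $h=\hm(\Delta,\Delta)$. By \eqref{flat},
\begin{equation}\label{hh}
 \en Y_1=h+1,\qquad\hm(Y_2,Y_1)=h .
\end{equation}
By Proposition \ref{pad}, $Y_1\ne Y_2$. Both have dimension $n$, so the components of $Y_1\cap Y_2$ are systems of smaller dimension, and so are the components of their limits. We can therefore choose a smooth point $B\in\Delta$ such that
\begin{itemize}
\item $B$ has the property stated in Proposition \ref{tang};
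\item $B$ lies on no component of $\bar Y_1$ or $\bar Y_2$ other than $\Delta$;
\item $B$ does not lie in the limit of any component of $Y_1\cap Y_2$.
\end{itemize}
Choose $R$-linear forms $\ell_1,\dots,\ell_n$ on $W(F)$ whose reductions restrict to a basis of $(T_B\Delta)^*$, and a lift $\tilde B\in W(F)$ of $B$. Let $H$ be the affine subspace defined by $\ell_i(w)=\ell_i(\tilde B)$ for all $i$.

Let $\cY_1,\cY_2$ be the closures of $Y_1,Y_2$ over $R$. The local ring of $\cY_j$ at $B$ has dimension $n+1$, so that of $\cY_j\cap H$ has dimension at least $1$. But $B$ is an isolated point of the special fibre of $\cY_j\cap H$, because $\bar H$ is transversal to $\Delta$ at $B$. So the latter local ring has a one-dimensional integral quotient in which $\pi\ne0$. This quotient is quasi-finite, hence finite, over the complete ring $R$. After a finite extension of $R$ we obtain points $y_j\in(\cY_j\cap H)(R)$, $j=1,2$, both with reduction $B$.

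By the last condition on $B$, we have $y_1\ne y_2$. Write $y_2-y_1=\pi^cw$, with $\xi=\bar w\ne0$. All the forms $\ell_i$ vanish on $w$, so $\xi\notin T_B\Delta$. Now consider
\[
 M=\mat{y_1}w0{y_2}=\mat1{\pi^{-c}}01\mat{y_1}00{y_2}\mat1{-\pi^{-c}}01 .
\]
It has coefficients in $R$, and over $K$ it is isomorphic to $y_1\oplus y_2$. So it is a point of $\cC(F\oplus F)$, and its reduction is the complex $B_\xi$. Semi-continuity of $\hm$ and \eqref{hh} give
\[
 \hm(B_\xi,B)\ge\hm\bigl((y_1\oplus y_2)_\Omega,(y_1)_\Omega\bigr)\ge\en Y_1+\hm(Y_2,Y_1)=2h+1 .
\]
By Proposition \ref{tang}, $\xi\in T_B\Delta$. This is a contradiction.
\end{proof}

\begin{theorem}\label{main2}
Let $\cA$ be a family of algebras over $X$, and let $\cA(y)$ be tame in degrees $I$ (for instance, derived tame). For every size $\rr$ in degrees $I$ there is an open neighbourhood $U$ of $y$ such that, for all $x\in U$, the indecomposable systems of $\cA(x)$ of size at most $\rr$ have at most one parameter, and
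\[
 \ser(\rr,\cA(x))\le\ser(\rr,\cA(y))<\infty,\qquad \prim(\rr,\cA(x))\le\prim(\rr,\cA(y)).
\]
\end{theorem}
\begin{proof}
Take $\bb$ from Proposition \ref{size}. By Theorem \ref{main1} we may shrink $X$ around $y$ so that $\pam_1(\bb,\cA(x))\le1$ for all $x$. This is the first claim. Put
\[
 T_e(x)=\{P\in C_{1,e}(\bb,\cA(x))\mid\rk P\le\rr\}.
\]
This set has dimension at most $\dim E(\bb\cA(x))-e+1$. By Proposition \ref{pad}, the series of size at most $\rr$ correspond bijectively to the components $Y$ of exactly this dimension of the closures of the sets $T_e(x)$, for all $e$. The primitive ones correspond to those with $\hm(Y,Y)=e-1$. So both numbers are finite and are not changed by extensions of algebraically closed fields.

They are also constructible functions of $x$. Indeed, over an integral closed subscheme of $X$, after a finite extension of the function field and shrinking, the components over the generic point spread out to the components of all geometric fibres, with the same dimensions \cite[IV.9.5 and IV.9.7]{ega}. After shrinking again, the closed subset of $Y\times Y$ where $\hm$ exceeds its general value is proper in every fibre.

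A constructible set that contains all generizations of $y$ is a neighbourhood of $y$. So it remains to prove the two inequalities for the algebras $A$ and $\bar A$ of Section \ref{s2}, with $\bar A$ tame in degrees $I$. Proposition \ref{inj} gives $\prim(\rr',A)\le\prim(\rr',\bar A)$ for all $\rr'\le\rr$. By Theorem \ref{main1}, $A$ is also tame in degrees $I$. Hence \eqref{serprim} holds for both algebras, and $\ser(\rr,A)\le\ser(\rr,\bar A)$.
\end{proof}

\section{Growth of derived tame and tame algebras}

We call $A$ a \emph{deformation} of $\bar A$ if there are a family $\cA$ and a point $y$ with $\cA(y)\simeq\bar A$ such that every neighbourhood of $y$ contains a point $x$ with $\cA(x)\simeq A$. This covers the case when $A$ degenerates to $\bar A$ in the sense of \cite{d1,ge}. It also covers the generic and special fibres of an order, in equal or mixed characteristic. Theorems \ref{main1} and \ref{main2} give the following at once.

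\begin{corol}\label{def}
Let $A$ be a deformation of $\bar A$. If $A$ has a $p$-parameter system of indecomposable complexes bounded by $\bb$, with $p\ge1$, then $\bar A$ has one with at least $p$ parameters, bounded by the same $\bb$. If $\bar A$ is tame in degrees $I$, then so is $A$, and
\[
 \ser(\rr,A)\le\ser(\rr,\bar A),\qquad\prim(\rr,A)\le\prim(\rr,\bar A)
\]
for all sizes $\rr$ in degrees $I$.
\end{corol}

Let $A$ be derived tame. We call it \emph{derived $m$-domestic} if it has exactly $m$ primitive series up to shift. Let $\sigma_A(r)$ be the number of series, up to shift, whose size $(r_i)$ satisfies $\sum_ir_i\le r$. We say that $A$ has \emph{derived polynomial growth} if $\sigma_A$ is bounded by a polynomial.

\begin{corol}
Let $A$ be a deformation of a derived tame algebra $\bar A$.
\begin{enumerate}
\item If $\bar A$ is derived $m$-domestic, then $A$ is derived $m'$-domestic for some $m'\le m$.
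\item If $\bar A$ has derived polynomial growth, then so has $A$.
\end{enumerate}
\end{corol}
\begin{proof}
(1) The algebra $\bar A$ has at most $m(n+1)$ primitive series in degrees $[0,n]$. By Corollary \ref{def}, the same holds for $A$. If $A$ had $m+1$ primitive series in degrees $[0,c]$, distinct up to shift, it would have at least $(m+1)(n-c+1)$ in degrees $[0,n]$. This is impossible for large $n$.

(2) An indecomposable complex with $\sum_i r_i\le r$ can be shifted into degrees $[0,r]$. Let $\rr$ have the entry $r$ in the places $1,\dots,r$ and zeros elsewhere. Then $\sigma_A(r)\le\ser(\rr,A)\le\ser(\rr,\bar A)\le r\,\sigma_{\bar A}(r^2)$.
\end{proof}

Complexes with two terms give the corresponding refinement of Geiss's theorem. For a tame algebra $A$, let $\mu_A(n)$ be the least number of one-parameter families that cover all but finitely many indecomposable modules of dimension $n$. Recall that $A$ has \emph{polynomial growth} if $\mu_A$ is bounded by a polynomial, and that it is \emph{$m$-domestic} if $\sup_n\mu_A(n)=m$; see \cite[5.7]{cb2} for the equivalence with the other usual definition of domestic type.

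\begin{corol}
Let $A$ be a deformation of a tame algebra $\bar A$, and put $a=\dim A$. Then
\[
 \sup_n\mu_A(n)\le\sup_n\mu_{\bar A}(n),\qquad
 \sum_{n\le N}\mu_A(n)\le\sum_{n\le a^3N}\mu_{\bar A}(n)\quad\text{for all }N.
\]
In particular, if $\bar A$ is domestic or has polynomial growth, then the same is true of $A$.
\end{corol}
\begin{proof}
Let $I=\{0,1\}$, so that a size is a single integer. Minimal projective presentations identify the non-projective indecomposable modules with the non-trivial indecomposable complexes in degrees $I$. Thus an algebra is tame if and only if it is tame in degrees $I$. By Theorem \ref{box}, $\mu_A(n)$ is then the number of series whose general member has a cokernel of dimension $n$. For $Z_{i,k}$ this dimension is $k$ times that for $Z_{i,1}$. So $\sup_n\mu_A(n)$ is the total number of primitive series in degrees $I$, and the first inequality follows from Corollary \ref{def}.

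The minimal presentation of a module of dimension at most $N$ has size at most $aN$. By Proposition \ref{size}, a series of size at most $aN$ has $\dim F_0\le a^3N$. Therefore
\[
 \sum_{n\le N}\mu_A(n)\le\ser(aN,A)\le\ser(aN,\bar A)\le\sum_{n\le a^3N}\mu_{\bar A}(n).\qedhere
\]
\end{proof}

\begin{rmk}\label{last}
By Theorem \ref{main1}, the derived wild locus of a family is the union of the closed sets $\{x\mid\pam_1(\bb,\cA(x))\ge2\}$. Drozd conjectures that this locus is closed \cite[Conjecture 4.5]{d1}. Our results do not imply this, because the neighbourhood $U$ in Theorem \ref{main2} may depend on $\rr$. They show that, for each fixed size, the fibres near a derived tame algebra have no two-parameter systems of indecomposable complexes and no more one-parameter series than that algebra has.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bd} V.~Bekkert and Yu.~Drozd, \emph{Tame--wild dichotomy for derived categories}, arXiv:math/0310352.

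\bibitem{cb1} W.~Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London Math. Soc. (3) \textbf{56} (1988), 451--483.

\bibitem{cb2} W.~Crawley-Boevey, \emph{Tame algebras and generic modules}, Proc. London Math. Soc. (3) \textbf{63} (1991), 241--265.

\bibitem{cb3} W.~Crawley-Boevey, \emph{Tameness of biserial algebras}, Arch. Math. \textbf{65} (1995), 399--407.

\bibitem{d0} Yu.~Drozd, \emph{Tame and wild matrix problems}, Representation Theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 242--258.

\bibitem{d1} Yu.~Drozd, \emph{Semi-continuity for derived categories}, arXiv:math/0212015.

\bibitem{d2} Yu.~Drozd, \emph{Derived tame and derived wild algebras}, Algebra Discrete Math. (2004), no.~1, 57--74; arXiv:math/0310171.

\bibitem{dg} Yu.~Drozd and G.-M.~Greuel, \emph{Semicontinuity for representations of one-dimensional Cohen--Macaulay rings}, Math. Ann. \textbf{306} (1996), 371--389.

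\bibitem{ga} P.~Gabriel, \emph{Finite representation type is open}, Representations of Algebras, Lecture Notes in Math. \textbf{488}, Springer, 1975, 132--155.

\bibitem{ge} Ch.~Geiss, \emph{On degenerations of tame and wild algebras}, Arch. Math. \textbf{64} (1995), 11--16.

\bibitem{ega} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II, III$_1$, IV$_3$, Publ. Math. IH\'ES \textbf{8} (1961), \textbf{11} (1961), \textbf{28} (1966).

\bibitem{ri} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\mathbb Q(\mu_p)$}, Invent. Math. \textbf{34} (1976), 151--162.

\bibitem{st} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{th} J.~G.~Thompson, \emph{Vertices and sources}, J. Algebra \textbf{6} (1967), 1--6.

\end{thebibliography}
\end{document}
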